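\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Shape Theorems for Poisson Hail\\ on an Arbitrary Substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Poisson hail that accumulates on a subset of $\R^d$ and melts at once elsewhere. We show, with no tail assumption, that the heap grown from a point has a deterministic convex limit shape, and we give integral tests for this shape to be bounded. For round footprints the test for linear spatial spread is necessary and sufficient, and it differs from the test that governs the heights. When the shape is bounded, a Hopf--Lax formula describes the heap almost surely for all substrates at once. This settles the case of non-convex cones, left open by Baccelli, Chang-Lara and Foss.
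\end{abstract}
\maketitle

\section{Introduction}

In the Poisson hail model of Baccelli and Foss \cite{BF}, hailstones fall on $\R^d$ at the points of a space-time Poisson process. Each has a random compact \emph{footprint}, of diameter $\xi$, and a random \emph{height} $\sigma$. It comes to rest on the earlier hailstones whose footprints meet its own. In the bivariate version of Baccelli, Chang-Lara and Foss \cite{BCF}, ice survives only if it is attached to a given set $\cK$, the \emph{substrate}. The case $\cK=\{0\}$ is the \emph{stick model}.

The results of \cite{BCF} assume exponential moments for $\sigma$ and $\xi^d$. They give linear growth rates for the stick heap in each convex set of directions, and for its spatial projection. The rates for the height extend to compact substrates. For a convex cone there is an $L_1$ limit above each fixed point, and non-convex cones are left open.

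We replace the directional limits by an almost sure limit for the whole heap, we allow any substrate, and we replace the exponential moments by conditions that are also necessary in the main cases. For example, let the footprints be balls and let
\[
\P(\xi>s)\asymp s^{-d-1}(\log s)^{-a},\qquad \P(\sigma>s)\asymp s^{-d-1}(\log s)^{-b}.
\]
Then the projection spreads linearly if and only if $a>(d+1)/2$. If $a>(d+2)/2$, the limit shape of the heap is bounded if and only if $b>(d+2)/2$.

Heavy tails in Poisson hail have been studied for the stability of the lattice model with unit melting speed. Foss, Konstantopoulos and Mountford \cite{FKM} showed that moments of order $d+1+\eps$ suffice. Mountford and Wang \cite{MW} classified the critical moments up to boundary cases, using an induction on the size of the footprints. Our tests work on those boundaries. For lattice ballistic deposition with unit particles, a concave shape function and a Hopf--Lax limit are due to Sepp\"al\"ainen \cite{S}. For related long-range growth models, Gou\'er\'e and Marchand \cite{GM} gave sufficient conditions for linear spread, in the spirit of Martin \cite{M}, and Chatterjee and Dey \cite{CD} found the critical power.

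The closest work on sharp conditions is that of Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2}, which follows \cite{GGN}. They found the exact condition for linear growth of last passage times and of greedy lattice animals. Our test for the heights is their integral in dimension $d+1$. The role of curvature in its exponent, and estimates that insert Poisson points one scale at a time, appear in their papers. In Poisson hail the admissible paths are themselves made by the heavy-tailed footprints, and the test for the projection is a weaker one. It allows the sum of the diameters along a chain of hailstones to grow superlinearly, so it does not follow from a greedy path bound on that sum. We instead propagate an exponential moment bound from small scales to large ones.

Section \ref{sec:model} defines the model. Section \ref{sec:stick} treats the stick model: Theorem \ref{thm:shape} gives the limit shape and Theorem \ref{thm:tests} the integral tests. One borderline range of joint tails remains undecided; see Remark \ref{rem:gap}. Section \ref{sec:general} treats arbitrary substrates in Theorem \ref{thm:general}, and then compact sets and cones. Two elementary lemmas are proved in the Appendix.

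\section{The model}\label{sec:model}

\subsection{Precise Formulation}

The \emph{rain} is a Poisson process on $\R^d\times\R$ of intensity $\lambda>0$, with i.i.d.\ marks $(C,\sigma)$. Here $C\subset\R^d$ is a nonempty compact set and $\sigma\ge0$; the two may be dependent. The stone with centre $y$ and arrival time $s$ has footprint $y+C$ and height $\sigma$. Let $\xi$ be the diameter of $C$ and $\iota$ its inradius. Translating $C$ by a measurable function of $C$ does not change the law of the process of footprints, times and heights. We may therefore assume
\[
B(0,\iota)\subset C\subset B(0,\xi),
\]
where $B(x,r)$ is the closed ball. Our only standing assumption is
\begin{equation}\label{eq:A}
\P(\iota>0,\ \sigma>0)>0 .
\end{equation}
Nonempty interior is also assumed in \cite{BCF} for every substrate other than a point.

Choose the units of length and height, and a number $R_*\ge1$, so that the marks with $\iota\ge4$, $\sigma\ge1$ and $\max(\xi,\sigma)\le R_*$ have positive probability. Call such stones \emph{small}. Small stones centred in $B(x,2)$ cover $B(x,2)$, and they arrive at a rate $\nu>0$.

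\subsection{Height Profile Function}

A \emph{chain} from $(y,s)$ to $(x,t)$ is a finite sequence of stones with increasing arrival times in $(s,t]$, such that the first footprint contains $y$, consecutive footprints meet, and the last contains $x$. The empty chain is allowed if $x=y$. The \emph{weight} of a chain is the sum of its heights. Let $H(y,s;x,t)$ be the supremum of these weights, or $-\infty$ if there is no chain. The height profile over a nonempty substrate $\cK$ is
\[
H^{\cK}(x,t)=\sup_{y\in\cK}H(y,0;x,t).
\]
This is the path representation used in \cite{BCF}. We take it as the definition and allow the value $+\infty$.

Write $\R^{d+1}_+=\R^d\times[0,\infty)$. The stick heap, its projection and its passage times are
\begin{gather*}
\cH_t=\{(x,h)\in\R^{d+1}_+:h\le H(0,0;x,t)\},\qquad F_t=\{x:(x,0)\in\cH_t\},\\
T(z)=\inf\{t\ge0:z\in\cH_t\},\qquad z\in\R^{d+1}_+ .
\end{gather*}

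\subsection{Monotonicity and Connectivity}

The function $H$ increases when the time interval is enlarged or stones are added. Chains can be concatenated, so
\begin{equation}\label{eq:super}
H(y,s;x',t')\ge H(y,s;x,t)+H(x,t;x',t')
\end{equation}
whenever both chains on the right exist. The law of the rain is invariant under translations and under time reversal, which reverses chains. In particular $H(0,0;x,t)$ and $H(0,0;-x,t)$ have the same law.

\begin{lemma}\label{lem:connect}
There is a constant $\kappa$ such that the following hold, even if only small stones are used.
\begin{enumerate}
\item $\E T(z)^2\le\kappa^2(1+|z|)^2$ for all $z\in\R^{d+1}_+$.
\item Almost surely, for all large integers $N$, we have $H(y,s;x,t)\ge h$ whenever $|x|,|y|,|s|\le N$, $0\le h\le N$ and $t-s\ge\kappa(|x-y|+h)+\sqrt N$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. Below, $c$ denotes a positive constant that may change from line to line. It never depends on the time, the direction or the scale index $k$.

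\section{The Stick Model: $\cK=\{0\}$}\label{sec:stick}

\subsection{Limit Shape}

\begin{theorem}\label{thm:shape}
There is a deterministic function $\mu:\R^{d+1}_+\to[0,\infty)$ such that, almost surely,
\[
\lim_{N\to\infty}\frac1N\sup_{|z|\le N}|T(z)-\mu(z)|=0 .
\]
The function $\mu(x,h)$ is positively homogeneous, subadditive, $\kappa$-Lipschitz, even in $x$ and nondecreasing in $h$. Moreover $\mu(z)=\inf_{t>0}\E T(tz)/t$.
\end{theorem}

\begin{proof}
For $\eps>0$, $T(z)+\eps$ is a stopping time at which $z$ lies in the heap. By \eqref{eq:super} and the strong Markov property, and letting $\eps\to0$, the time $T(z+z')$ is stochastically at most $T(z)+T'(z')$, where $T'$ is an independent copy of $T$. So $\E T$ is subadditive, and it is locally bounded by Lemma \ref{lem:connect}. Hence $\mu(z):=\lim_t\E T(tz)/t$ exists and equals the infimum. It is homogeneous, subadditive, nondecreasing in $h$ and at most $\kappa|z|$. These properties give the Lipschitz bound. Evenness follows from time reversal.

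We next use the argument of Kesten and Hammersley \cite{H}. Fix $z$, and put $Y_j=2^{-j}T(2^jz)$ and $m_j=\E Y_j\downarrow\mu(z)$. The variable $Y_{j+1}$ is stochastically at most the average of two independent copies of $Y_j$. Comparing second moments gives
\[
\operatorname{Var}Y_{j+1}\le\tfrac12\operatorname{Var}Y_j+m_j^2-m_{j+1}^2 .
\]
Thus $\sum_j\operatorname{Var}Y_j<\infty$, and $Y_j\to\mu(z)$ almost surely.

Take a finite $\eps$-net of $\{q\in\R^{d+1}_+:1\le|q|\le2\}$. If $2^j\le|z|\le2^{j+1}$, some $q$ in the net has $|z-2^jq|\le\eps2^j$. Apply Lemma \ref{lem:connect}(2) with $N$ a large multiple of $2^j$. For large $j$ it shows first that $T(z)$ and $T(2^jq)$ are below $N$. With \eqref{eq:super} it then gives
\[
|T(z)-T(2^jq)|\le2\kappa\eps2^j+\sqrt N .
\]
Since $\mu$ is Lipschitz and $\eps$ is arbitrary, the theorem follows.
\end{proof}

Define the limit shape, its base, its profile and its vertical speed by
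\begin{gather*}
\cS=\{z\in\R^{d+1}_+:\mu(z)\le1\},\qquad \cF=\{x:\mu(x,0)\le1\},\\
g(x)=\sup\{h:(x,h)\in\cS\},\qquad\gamma=g(0)=1/\mu(0,1),
\end{gather*}
with $g=-\infty$ off $\cF$. The set $\cS$ is closed and convex, $g$ is concave, and $\cF$ contains a neighbourhood of $0$. Evenness and subadditivity give
\begin{equation}\label{eq:vertical}
\mu(x,h)\ge\mu(0,h).
\end{equation}
So $g\le\gamma$, and $\cS$ is compact if and only if $\cF$ is bounded and $\gamma<\infty$.

\begin{lemma}\label{lem:mean}
If $Z$ is an integrable random point of $\cH_t$, determined by the rain in $(0,t]$, then $\mu(\E Z)\le t$.
\end{lemma}

\begin{proof}
Restart the construction at time $t$ from the spatial coordinate of $Z$, and repeat. By \eqref{eq:super} this gives i.i.d.\ copies $Z_i$ with $Z_1+\dots+Z_n\in\cH_{nt}$. Apply the law of large numbers and Theorem \ref{thm:shape}.
\end{proof}

Let $\Theta$ be a nonempty Borel set of unit vectors with positive last coordinate. As in \cite{BCF}, let $\mathbb H^\Theta_t$ be the supremum of the heights of the points of $\cH_t$ on the rays spanned by $\Theta$. We do not assume that $\Theta$ is convex.

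\begin{corollary}\label{cor:stick}
Let $0<\eps<1$. If $\cF$ is bounded, then almost surely $(1-\eps)t\cF\subset F_t\subset(1+\eps)t\cF$ for all large $t$. If $\cS$ is compact, then almost surely
\begin{equation}\label{eq:sandwich}
(1-\eps)t\cS\subset\cH_t\subset(1+\eps)t\cS\quad\text{for all large }t,
\end{equation}
and $\mathbb H^\Theta_t/t\to\sup_{\theta\in\Theta}\theta_{d+1}/\mu(\theta)$ almost surely and in $L_1$.
\end{corollary}

\begin{proof}
If $\cS$ is compact then $\mu(z)\ge c|z|$, so Theorem \ref{thm:shape} gives \eqref{eq:sandwich}. The same argument with $h=0$ applies to $F_t$. The almost sure limit of $\mathbb H_t^\Theta/t$ follows from \eqref{eq:sandwich}.

Let $M_t=\sup_xH(0,0;x,t)$, so that $M_t/t\to\gamma$ almost surely. Apply Lemma \ref{lem:mean} to a point of nearly maximal height in $\cH_t\cap B(0,N)$, and let $N\to\infty$. This gives $\E M_t\le\gamma t$. By Fatou's and Scheff\'e's lemmas,
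\begin{equation}\label{eq:L1}
M_t/t\to\gamma\quad\text{in }L_1 .
\end{equation}
Since $0\le\mathbb H^\Theta_t\le M_t$, the $L_1$ convergence follows.
\end{proof}

\subsection{Height Growth and Spatial Projection}

For a nonnegative random variable $X$ and $m\ge1$, put
\[
I_m(X)=\int_1^\infty\bigl(s^{d+1}\,\P(X>s)\bigr)^{2/(m+1)}\,\frac{ds}s .
\]
If $I_m(X)$ is finite, then $s^{d+1}\P(X>s)$ is bounded, and $I_{m'}(X)$ is finite for $m'\le m$. All these integrals are finite if $\E X^{d+1+\eps}<\infty$. Finiteness of $I_{d+1}$ is the condition of \cite{BSV1} in dimension $d+1$, and finiteness of $I_{2d+1}$ is that of \cite{M}.

\begin{theorem}\label{thm:tests}\leavevmode
\begin{enumerate}
\item[(a)] If $I_d(\xi)<\infty$, then $\cF$ is bounded.
\item[(b)] If $I_d(\iota)=\infty$, then $\cF=\R^d$.
\item[(c)] If $I_{d+1}(\xi)+I_{d+1}(\sigma)<\infty$, or if $I_d(\xi)+I_{2d+1}(\sigma)<\infty$, then $\cS$ is compact.
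\item[(d)] If $I_{d+1}(\sigma)=\infty$, then $\gamma=\infty$.
\end{enumerate}
\end{theorem}

Call the footprints \emph{round} if $\xi\le c(1+\iota)$ almost surely. Balls and cubes are round. The next statement follows at once.

\begin{corollary}\label{cor:iff}\leavevmode
\begin{enumerate}
\item For round footprints, $\cF$ is bounded if and only if $I_d(\xi)<\infty$.
\item For round footprints and $I_{2d+1}(\sigma)<\infty$, the shape $\cS$ is compact if and only if $I_d(\xi)<\infty$.
\item For any footprints with $I_{d+1}(\xi)<\infty$, or with $\xi\le c(1+\sigma)$, the shape $\cS$ is compact if and only if $I_{d+1}(\sigma)<\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:gap}
For round footprints, compactness of $\cS$ is left undecided only when $I_d(\xi)$ and $I_{d+1}(\sigma)$ are finite while $I_{d+1}(\xi)$ and $I_{2d+1}(\sigma)$ are both infinite. For thin footprints there is also a gap between (a) and (b).
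\end{remark}

The proof of Theorem \ref{thm:tests} takes the next two subsections. We use the following comparison, proved in the Appendix.

\begin{lemma}\label{lem:sum}
Let $R_k=R_0N^k$ with $R_0>0$ and $N>1$. The integral $I_m(X)$ and the two series
\[
\sum_k\bigl(R_k^{d+1}\P(X>R_k)\bigr)^{\frac2{m+1}},\qquad
\sum_k\bigl(R_k^{d+1}\P(R_k<X\le R_{k+1})\bigr)^{\frac2{m+1}}
\]
are all finite or all infinite.
\end{lemma}

\subsection{Linear Growth}

Let $\cA$ be a class of marks. Denote by $Z_t(\cA,R)$ the set of pairs $(x,w)$ such that some chain of weight $w$, with all its marks in $\cA$, leads from $B(0,R)\times\{0\}$ to $(x,t)$. The first lemma adds a new class of stones. Compare the insertion estimates of \cite{BSV1,BSV2}.

\begin{lemma}\label{lem:insert}
Let $\cA$ and $\cN$ be disjoint classes of marks, let $\lambda'=\lambda\P(\cN)$, and let $\ell(x,h)=a\cdot x+bh$. Assume $\xi\le R$ and $b\sigma\le1$ on $\cN$. With $\sup\emptyset=0$, put
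\begin{align*}
\psi(t)&=\E\sup\{e^{\ell(x,w)}:(x,w)\in Z_t(\cA,R)\},\\
\varphi(t)&=\int_{\R^d}\E\sup\{e^{\ell(y,w)}:(x,w)\in Z_t(\cA,R),\ |x-y|\le R\}\,dy .
\end{align*}
Suppose that $\psi(t)\le\frac\beta2e^{\Lambda t}$ for all $t$, and that
\begin{equation}\label{eq:renewal}
\lambda'\int_0^\infty e^{-\Lambda t}\varphi(t)\,dt\le\frac1{2e}.
\end{equation}
Then $\E\sup\{e^{\ell(z)}:z\in Z_t(\cA\cup\cN,R)\}\le\beta e^{\Lambda t}$ for all $t$.
\end{lemma}

\begin{proof}
Take a chain of weight $w$ ending at $x$. Let its stones from $\cN$ be centred at $(y_1,s_1),\dots,(y_j,s_j)$, in time order, and put $(y_0,s_0)=(0,0)$. They cut the chain into $j+1$ possibly empty $\cA$-chains, with weights $w_1,\dots,w_{j+1}$. The $i$th of these starts in $B(y_{i-1},R)$ and, for $i\le j$, ends in $B(y_i,R)$. Since $b\sigma\le1$ on $\cN$,
\[
\ell(x,w)\le j+\sum_{i=1}^j\ell(y_i-y_{i-1},w_i)+\ell(x-y_j,w_{j+1}).
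\]
Bound each piece by the corresponding supremum, and sum over all time-ordered tuples of $\cN$-stones. The $\cA$-rain is independent of the $\cN$-rain and is independent over disjoint time intervals. The expected sum over tuples of distinct Poisson points is an integral against the product intensity \cite[Theorem 4.4]{LP}. So the expectation is at most
\[
\sum_{j\ge0}(e\lambda')^j(\varphi^{*j}*\psi)(t)\le\frac\beta2e^{\Lambda t}\sum_{j\ge0}2^{-j}.\qedhere
\]
\end{proof}

In the rest of this subsection $R_k=4^k$. Let $c_0$ be such that $B(0,4)$ is covered by $c_0$ unit balls centred in it. Put $c_1=e^4c_0$ and $\beta=4c_1$. We identify $\R^d$ with $\R^d\times\{0\}$.

\begin{lemma}\label{lem:ball}
Let $(m,X)$ be $(d,\xi)$ or $(d+1,\max(\xi,\sigma))$, and assume $I_m(X)<\infty$. Put $\cA_0=\emptyset$ and $\cA_k=\{X\le R_k\}$ for $k\ge1$. There is a bounded sequence $v_k\ge1$ such that, for all $k$, $t$ and unit vectors $u\in\R^m$,
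\[
\E\sup_{z\in Z_t(\cA_k,R_k)}e^{u\cdot z/R_k}\le\beta e^{v_kt/R_k}.
\]
\end{lemma}

\begin{proof}
The bound holds for $k=0$ with $v_0=1$. Assume it for $k$, and write $R=R_{k+1}$, $Z=Z_t(\cA_k,R)$ and $\tau=v_kt/R$. Covering $B(0,R)$ by $c_0$ balls of radius $R_k$ gives, for every unit $u\in\R^m$,
\begin{equation}\label{eq:cover}
\E\sup_{z\in Z}e^{4u\cdot z/R}\le c_1\beta e^{4\tau}.
\end{equation}
We apply Lemma \ref{lem:insert} with $\cA=\cA_k$, $\cN=\cA_{k+1}\setminus\cA_k$ and $\ell(z)=u\cdot z/R$. By Jensen's inequality,
\[
\psi(t)\le(c_1\beta)^{1/4}e^\tau\le\tfrac\beta2e^\tau .
\]
This step keeps the prefactor $\beta$ from growing with $k$.

To bound $\varphi$, let $j\in\Z^m$. Apply \eqref{eq:cover} in the direction of $j$. It shows that the projection of $Z$ on $\R^m$ meets the cube $R(j+[0,1]^m)$ with probability at most $ce^{-4(|j|-\tau)_+}$. The points of $Z$ that project into this cube contribute at most $ce^{u\cdot j}$ to the supremum defining $\varphi$, and they do so on a set of $y$ of volume at most $cR^d$. Now use the spherical estimate
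\[
\int_{S^{m-1}}e^{\rho\,u\cdot\theta}\,d\theta\le ce^\rho(1+\rho)^{-(m-1)/2}.
\]
It gives
\begin{align*}
\varphi(t)&\le cR^d\sum_{j\in\Z^m}e^{u\cdot j-4(|j|-\tau)_+}\\
&\le cR^d\int_0^\infty e^{\rho-4(\rho-\tau)_+}(1+\rho)^{\frac{m-1}2}\,d\rho
\le cR^de^\tau(1+\tau)^{\frac{m-1}2}.
\end{align*}

Put $p_k=\lambda'R^{d+1}$ and $\Lambda=(1+\delta)v_k/R$. Since $v_k\ge1$, the left side of \eqref{eq:renewal} is at most
\[
cp_k\bigl(\delta^{-1}+\delta^{-(m+1)/2}\bigr).
\]
So \eqref{eq:renewal} holds for $\delta=\delta_k:=c'(p_k+p_k^{2/(m+1)})$, with $c'$ a large constant. (If $p_k=0$, it holds trivially.) This proves the bound for $k+1$ with $v_{k+1}=(1+\delta_k)v_k$. Finally, $\sum_k\delta_k<\infty$ by Lemma \ref{lem:sum}.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Assume $I_d(\xi)+I_{2d+1}(\sigma)<\infty$. There are numbers $0<h_k\le cR_k$ with $\P(\sigma>h_k)\le R_k^{-d-1}$, and a bounded sequence $A_k$, with the following property. For $\cA_0=\emptyset$ and $\cA_k=\{\xi\le R_k,\ \sigma\le h_k\}$, $k\ge1$,
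\[
\E\sup_{(x,w)\in Z_t(\cA_k,R_k)}e^{w/h_k}\le\beta e^{A_kt/h_k}\qquad\text{for all }k,t.
\]
\end{lemma}

\begin{proof}
Let $q_k=\inf\{s\ge0:\P(\sigma>s)\le R_k^{-d-1}\}$. If $s<q_k$, then $4^{-k}<\P(\sigma>s)^{1/(d+1)}$. Hence
\[
\sum_k\frac{q_k}{R_k}\le\frac43\int_0^\infty\P(\sigma>s)^{1/(d+1)}\,ds<\infty .
\]
Put $h_k=\sum_{j\le k}2^{k-j}(1+q_j)$. Then $h_k\ge q_k$, $h_{k+1}\ge2h_k$ and $\sum_kh_k/R_k<\infty$.

Take $A_0=0$ and assume the bound for $k$. Write $R=R_{k+1}$ and $h=h_{k+1}$. Let $W$ and $D$ be the suprema of $w$ and $|x|$ over $Z_t(\cA_k,R)$. Covering $B(0,R)$ as before, and using Jensen's inequality with exponent $2h_k/h\le1$, we get
\[
\E e^{2W/h}\le c_0\beta e^{2A_kt/h}.
\]
Also $\E(R+D)^{2d}\le c(R+t)^{2d}$, by \eqref{eq:cover} with $m=d$ in the $2d$ coordinate directions. Take $\ell(x,w)=w/h$ and $\cN=\cA_{k+1}\setminus\cA_k$ in Lemma \ref{lem:insert}. The Cauchy--Schwarz inequality gives
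\[
\psi(t)\le\tfrac\beta2e^{A_kt/h},\qquad
\varphi(t)\le c\,\E\bigl[e^{W/h}(R+D)^d\bigr]\le ce^{A_kt/h}(R+t)^d .
\]
Moreover $\lambda'\le cR^{-d-1}$. For $\Lambda=A_k/h+L/R$ with $L\ge1$, the left side of \eqref{eq:renewal} is therefore at most $c/L$. So for a large constant $L$ we may take $A_{k+1}=A_k+Lh_{k+1}/R_{k+1}$, and this sequence is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tests}(a) and (c)]
For (a), use the classes $\cA_k$ of Lemma \ref{lem:ball} with $m=d$. For the first case of (c), use those with $m=d+1$. For the second case, use the classes of Lemma \ref{lem:cylinder}, and bound the spatial coordinates by Lemma \ref{lem:ball} with $m=d$.

Markov's inequality gives a constant $L$ such that, for every $k$, with probability at least $3/4$ the set $Z_{R_k}(\cA_k,R_k)$ lies in the ball of radius $LR_k$. In case (a) this refers to its spatial projection.

In each case $\P(\cA_k^c)\le cR_k^{-d-1}$ and $\P(\xi>s)\le cs^{-d-1}$. So the stones outside $\cA_k$ that meet $B(0,LR_k)$ arrive at rate at most
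\[
c\,\E\bigl[(LR_k+\xi)^d;\cA_k^c\bigr]\le c/R_k .
\]
Fix $\eta\in(0,1)$ so small that, with probability at least $3/4$, none arrives by time $\eta R_k$. On the intersection of the two events, every chain from the origin up to that time uses only $\cA_k$. Thus
\[
\P\bigl(T(R_kz)\ge\eta R_k\bigr)\ge\tfrac12\qquad\text{whenever }|z|>L,
\]
with $z=(x,0)$ in case (a). Theorem \ref{thm:shape} gives $\mu(z)\ge\eta$ for these $z$. Homogeneity completes the proof.
\end{proof}

\subsection{Superlinear Growth}

In this subsection $R_k=16^kR_*$.

\begin{proof}[Proof of Theorem \ref{thm:tests}(b)]
Give level $0$ to the small stones, and level $k\ge1$ to the stones with $2R_k<\iota\le2R_{k+1}$. Let $\lambda_k$ be the intensity of level $k$ and put $p_k=\lambda_kR_k^{d+1}$. By Lemma \ref{lem:sum}, $\sum_kp_k^{2/(d+1)}=\infty$.

Let $f_k(x)$ be the mean time needed to reach $x$ from $0$ with stones of level at most $k$. As in Theorem \ref{thm:shape}, $f_k$ is subadditive. We construct a nonincreasing sequence $a_k$ with
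\begin{equation}\label{eq:fk}
f_k(x)\le a_k(|x|+R_k)\qquad\text{for all }x.
\end{equation}
Lemma \ref{lem:connect} allows $a_0=\kappa$. Assume \eqref{eq:fk} for $k-1$, and write $a=a_{k-1}$ and $R=R_k$. If $p_k=0$, put $a_k=a$.

Otherwise, fix an orthonormal basis $u=u_1,\dots,u_d$ and an integer $J\ge1$, and put $L=7JR$. Consider the sites
\[
y=2R\sum_ij_iu_i,\qquad j\in\Z^d,\quad J\le j_1<2J,\quad0\le j_i\le\sqrt{J/(8d)}\ \ (i\ge2).
\]
There are at least $cJ^{(d+1)/2}$ of them. The component of $y$ orthogonal to $u$ has squared length at most $JR^2/2$. Both $y$ and $Lu-y-Ru$ have $u$-component at least $2JR$. Therefore
\begin{equation}\label{eq:detour}
|y|+|Lu-y-Ru|\le L-R+2\cdot\frac{JR^2/2}{4JR}=L-\frac{3R}4 .
\end{equation}

Let $T_y$ be the time at which the lower levels reach $y$. Let $W_y$ be the wait after $T_y$ for a level-$k$ stone centred in the interior of $B(y,R)$. Such a stone covers both $y$ and $y+Ru$. These open balls are disjoint. So, given the lower levels, the $W_y$ are independent exponentials with the deterministic rate $cp_k/R$. In particular, the family $(W_y)$ is independent of the lower levels. Let $Y$ be the site with the smallest $W_y$. Choosing
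\[
J=\bigl\lceil c'(ap_k)^{-2/(d+1)}\bigr\rceil
\]
with $c'$ a large constant, we get $\E W_Y\le aR/4$.

Now condition on $(W_y)$. Then $T_Y+W_Y$ is a stopping time of the lower levels, and $Y+Ru$ has been reached at that time. Continue from there to $Lu$ with the lower levels. By \eqref{eq:detour} and the induction hypothesis,
\[
f_k(Lu)\le a\Bigl(L-\frac{3R}4\Bigr)+\frac{2aR}{16}+\frac{aR}4\le a\Bigl(L-\frac R4\Bigr)=a_kL,
\]
where $a_k:=a\bigl(1-\frac1{28J}\bigr)$. For a general $x$, write $|x|=iL+\rho$ with $i$ an integer and $0\le\rho<L$. Subadditivity gives
\[
f_k(x)\le ia_kL+a\Bigl(\rho+\frac R{16}\Bigr)\le a_k|x|+\frac{aR}4+\frac{aR}{16}\le a_k(|x|+R).
\]
This proves \eqref{eq:fk}.

If $\inf_ka_k>0$, then $1/J\ge c\min(1,p_k^{2/(d+1)})$ at step $k$. These numbers have infinite sum, which forces $a_k\to0$, a contradiction. So $a_k\to0$. Since $\mu(x,0)\le a_k|x|$ for every $k$, we conclude that $\mu(x,0)=0$.
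\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tests}(d)]
Choose $\Delta$ with $(1-e^{-\nu\Delta})^2\ge3/4$, and cut time into slots of length $3\Delta$. Suppose a stone with centre $y$ and $R_k<\sigma\le R_{k+1}$, $k\ge1$, arrives in the middle third of slot $j$. We record it as a \emph{target} $(y,j)$ of level $k$ and value $R_k$. The targets are independent of the small stones. Almost surely no two of them coincide. Let $\lambda_k$ be their intensity per slot and put $p_k=\lambda_kR_k^{d+1}$. By Lemma \ref{lem:sum}, $\sum_kp_k^{2/(d+2)}=\infty$.

A \emph{walk} is a sequence $\Gamma_0=0,\Gamma_1,\dots,\Gamma_n$ in $\R^d$ with steps of length at most $1$. Its \emph{score} is the total value of the targets among the points $(\Gamma_j,j)$, $1\le j\le n$. For $|x|\le n$, let $\Sigma_k(x,n)$ be the expected best score of a walk with $\Gamma_n=x$, counting levels at most $k$. This function is superadditive, and $\Sigma_0=0$.

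\textbf{Step 1: $\sup_{k,n}\Sigma_k(0,n)/n=\infty$.}
This is a version of the last passage lower bound of \cite{BSV1}; we give a direct proof. Fix $\bar A\ge1$. Starting from $A_0=0$, and for as long as $A_{k-1}\le\bar A$, we construct $A_k$ such that
\begin{equation}\label{eq:score}
\Sigma_k(nv,n)\ge nA_k\bigl(\tfrac14-|v|^2\bigr)-R_k\qquad(n\ge1,\ |v|\le1).
\end{equation}
The inequality is trivial for $|v|>1/2$, so let $|v|\le1/2$. Write $A=A_{k-1}$ and $R=R_k$. If $p_k=0$, put $A_k=A$. Otherwise put
\[
L=\bigl\lceil R\max(1,c'p_k^{-2/(d+2)})\bigr\rceil,\qquad r=\sqrt{RL/(8\bar A)}\le L/2 .
\]
For a large constant $c'=c'(d,\bar A)$ we have $\lambda_kL\,|B(0,r)|\ge1$. So with probability at least $1/2$ there is a level-$k$ target $(y,j)$ with $L<j\le2L$ and $|y-jv|\le r$.

In that case, go from $(0,0)$ to $(3Lv,3L)$ through this target. Both legs have mean speed at most $1$, and
\[
\frac{|y|^2}j+\frac{|3Lv-y|^2}{3L-j}\le3L|v|^2+\frac{2r^2}L .
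\]
Note that $2Ar^2/L\le R/4$. Given the level-$k$ targets, the induction hypothesis therefore gives an expected score of at least
\[
3LA\bigl(\tfrac14-|v|^2\bigr)-\frac R4-\frac{2R}{16}+R .
\]
If there is no such target, it gives at least $3LA(\frac14-|v|^2)-R/16$. Averaging,
\[
\Sigma_k(3Lv,3L)\ge3LA\bigl(\tfrac14-|v|^2\bigr)+\frac R4\ge3LA_k\bigl(\tfrac14-|v|^2\bigr),
\qquad A_k:=A+\frac R{3L}.
\]
For a general $n$, use blocks of length $3L$, and apply the induction hypothesis to the remainder. The loss is at most $R/4+R/16$, which proves \eqref{eq:score}.

Since $A_k-A_{k-1}\ge c\min(1,p_k^{2/(d+2)})$, some $A_k$ exceeds $\bar A$. Then $\liminf_n\Sigma_k(0,n)/n\ge\bar A/4$, and $\bar A$ is arbitrary.

\textbf{Step 2: following a walk with small stones.}
Fix $k$ and $n$. Condition on the targets, and let $\Gamma$ be a best walk with $\Gamma_n=0$. Define $X_0=0,X_1,\dots,X_n$ as follows. Slot $j$ is \emph{successful} if small stones centred in $B(X_{j-1},2)$ arrive in both its first and its last third. In that case $X_j$ is the point of $B(X_{j-1},2)$ closest to $\Gamma_j$. Otherwise $X_j=X_{j-1}$.

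The successes are i.i.d., with probability at least $3/4$. The lag $D_j=|X_j-\Gamma_j|$ satisfies $D_j\le(D_{j-1}-1)_+$ after a success and $D_j\le D_{j-1}+1$ after a failure. It is dominated by a reflected random walk whose stationary law is geometric with ratio $1/3$. Hence $\P(D_j=0)\ge2/3$.

Two small stones from each successful slot form a chain from $(0,0)$ to $(X_n,3\Delta n)$. If $D_{j-1}=0$ and slot $j$ is successful, both stones cover $\Gamma_j$. A target at $(\Gamma_j,j)$ can then be inserted between them. This event has probability at least $1/2$ for each $j$.

The total value $W$ of the inserted targets therefore satisfies $\E W\ge\Sigma_k(0,n)/2$. Also $(X_n,W)$ is a bounded random point of $\cH_{3\Delta n}$. Lemma \ref{lem:mean} and \eqref{eq:vertical} give $\mu(0,\E W)\le3\Delta n$, so
\[
\gamma\ge\frac{\Sigma_k(0,n)}{6\Delta n}.
\]
Step 1 now shows that $\gamma=\infty$.
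\end{proof}

\section{The Model with $\cK$ Arbitrary}\label{sec:general}

In this section $\cS$ is compact, as it is under either condition of Theorem \ref{thm:tests}(c). Put
\[
G(x,t)=t\,g(x/t)=\sup\{h\ge0:\mu(x,h)\le t\}.
\]
This function is even in $x$ and nondecreasing in $t$. Since $\mu$ is Lipschitz,
\begin{equation}\label{eq:G}
G(x,t)\le G(x',t+\kappa|x-x'|).
\end{equation}

\begin{theorem}\label{thm:general}
Almost surely, for every $0<\eps<1$ and $M<\infty$, the following holds for all large $t$. For all $x,y$ with $\min(|x|,|y|)\le Mt$,
\[
G(x-y,(1-\eps)t)\le H(y,0;x,t)\le G(x-y,(1+\eps)t).
\]
In particular, simultaneously for all nonempty $\cK\subset\R^d$ and all $|x|\le Mt$,
\begin{equation}\label{eq:HL}
\sup_{y\in\cK}G(x-y,(1-\eps)t)\le H^{\cK}(x,t)\le\sup_{y\in\cK}G(x-y,(1+\eps)t).
\end{equation}
\end{theorem}

\begin{proof}
We combine the time reversal of \cite{BF,BCF} with a density argument familiar from stochastic homogenization; see for instance \cite{AS}. It suffices to treat fixed $\eps$ and $M$. Put $\delta=\eps/10$ and $\eta=\delta/(2\kappa+2)$.

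Consider first $|x|\le Mt$. Call $(x',t')\in\Z^{d+1}$ \emph{$L$-good} if, for all $y\in\R^d$ and $s\ge L$,
\[
G(x'-y,(1-\delta)s)\le H(y,t'-s;x',t')\le G(x'-y,(1+\delta)s).
\]
By \eqref{eq:sandwich} for the reversed rain, the probability of being $L$-good tends to $1$ as $L\to\infty$. The rain is ergodic under $\Z^{d+1}$. By the multiparameter ergodic theorem, the proportion of $L$-good points in $[-N,N]^{d+1}$ converges almost surely to this probability.

A ball of radius $\eta t$ inside the cube $[-(M+3)t,(M+3)t]^{d+1}$ contains at least a fixed fraction of the lattice points of that cube. So we can fix $L$ such that, almost surely for all large $t$, every such ball contains an $L$-good point.

Choose $L$-good points $(x^\pm,t^\pm)$ within distance $\eta t$ of $(x,(1\pm\delta)t)$. Then
\[
|t^\pm-t|\ge\kappa|x^\pm-x|+\delta t/2 .
\]
By Lemma \ref{lem:connect}(2), for large $t$ there are chains from $(x^-,t^-)$ to $(x,t)$ and from $(x,t)$ to $(x^+,t^+)$. Hence, for every $y$,
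\[
H(y,0;x^-,t^-)\le H(y,0;x,t)\le H(y,0;x^+,t^+).
\]
Use goodness with $s=t^\pm$, and then \eqref{eq:G}. This gives
\[
G\bigl(x-y,(1-\delta)t^--\kappa\eta t\bigr)\le H(y,0;x,t)\le G\bigl(x-y,(1+\delta)t^++\kappa\eta t\bigr),
\]
which implies the claim.

For $|y|\le Mt$ the argument is the same, with goodness defined forward in time and good points chosen near $(y,\pm\delta t)$. Taking suprema over $y\in\cK$ gives \eqref{eq:HL}.
\end{proof}

\begin{corollary}\label{cor:substrates}
Let $\cK$ be closed and nonempty.
\begin{enumerate}
\item For every fixed $x$, $\max(0,H^{\cK}(x,t))/t\to\gamma$ almost surely and in $L_1$. The limit does not depend on $\cK$.
\item If $\cK$ is compact, then \eqref{eq:sandwich} and the limits of $\mathbb H_t^\Theta/t$ in Corollary \ref{cor:stick} hold for the heap grown on $\cK$.
\item Let $\cK$ be a cone with vertex $0$, convex or not, and put $g_{\cK}(x)=\sup_{y\in\cK}g(x-y)$. Almost surely,
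\[
H^{\cK}(tx,t)/t\to g_{\cK}(x)
\]
at every $x$ for which $\rho\mapsto g_{\cK}(x/\rho)$ is continuous at $\rho=1$. This includes all of $\cK$, and it excludes at most countably many points on each ray. At each such $x$ the positive parts converge in $L_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By time reversal, $H^{\R^d}(x,t)$ has the law of $M_t$ for every $x$. Since $H^{\cK}\le H^{\R^d}$, \eqref{eq:L1} gives the uniform integrability needed in (1) and (3).

The almost sure limit in (1) follows from \eqref{eq:HL}, because $g\le\gamma$ and $g$ is continuous at $0$.

For (2), apply Theorem \ref{thm:general} to $y\in\cK$ and all $x$, and remove $y$ by \eqref{eq:G}. This gives the almost sure statements. For large $s$, the event $E$ that chains join $(0,-s)$ to all points of $\cK\times\{0\}$ has positive probability, by Lemma \ref{lem:connect}(2). It is independent of the rain after time $0$. Therefore
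\[
\P\bigl(\sup_xH^{\cK}(x,t)>h\bigr)\le\P(M_{t+s}>h)/\P(E),
\]
and uniform integrability follows from \eqref{eq:L1}.

For a cone, $\sup_{y\in\cK}G(tx-y,\rho t)=t\rho\,g_{\cK}(x/\rho)$. So the limit in (3) follows from \eqref{eq:HL}. The function $\rho\mapsto\rho\,g_{\cK}(x/\rho)$ is nondecreasing, so it has at most countably many discontinuities. For $x\in\cK$ it equals $\rho\gamma$.
\end{proof}

\begin{remark}
Take $\cK=\{0\}$ in (3). Then $H^{\cK}(tx,t)/t\to g(x)>0$ in the interior of $\cF$, while $H^{\cK}(tx,t)=-\infty$ eventually outside $\cF$. The phase transition of \cite{BCF} in a direction $w\in S^{d-1}$, read along space-time rays as in its proof, thus occurs at the angle $\arctan\mu(w,0)$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:connect}]
Given $y,x,s,h$, let $n=1+\lceil|x-y|+h\rceil$. Choose points $y=x_1,\dots,x_n=x$ with successive distances at most $1$. Starting at time $s$, wait in turn for a small stone centred in each $B(x_i,2)$. This gives a chain of weight at least $h$ from every point of $B(y,2)$ to every point of $B(x,2)$. Its duration $V$ is a sum of $n$ independent exponentials of rate $\nu$, which proves (1).

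Since $\E e^{\nu V/2}=2^n$, we have $\P(V>2n/\nu+u)\le e^{-\nu u/2}$. Take $u=\sqrt N/2$. Apply a union bound over $x,y\in d^{-1/2}\Z^d$ and integers $s$ and $h\ge0$, all of size at most $N+1$. There are polynomially many choices, so the Borel--Cantelli lemma applies. General $x,y,s,h$ are handled by rounding. This costs a bounded time, which is less than $\sqrt N/2$ for large $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
The integral and the first series are comparable because $\P(X>s)$ is monotone. The first series dominates the second. Conversely, put $\alpha=2/(m+1)\le1$ and $\pi_j=\P(R_j<X\le R_{j+1})$. Then
\[
\sum_kR_k^{(d+1)\alpha}\Bigl(\sum_{j\ge k}\pi_j\Bigr)^\alpha
\le\sum_j\pi_j^\alpha\sum_{k\le j}R_k^{(d+1)\alpha}
\le c\sum_j\bigl(R_j^{d+1}\pi_j\bigr)^\alpha.\qedhere
\]
\end{proof}

\end{document}
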